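\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OM}{\mathcal{L}}

\title{On the Hamiltonian geometry of GENERIC:\\ an exact and stable lift to path space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The General Equation for Non-Equilibrium Reversible-Irreversible Coupling (GENERIC) is equivalent to its usual Hamiltonian lift on the cotangent bundle only under a Hamilton--Jacobi condition. We lift it instead to the cotangent bundle of the space of paths, where no such condition is needed. For every convex dissipation potential, including non-quadratic and degenerate ones, GENERIC is the exact motion of the end point of a Hamiltonian string with non-negative energy. Along every classical solution with localized energy, the energy of the string minus its momentum decreases at a rate equal to the Onsager--Machlup Lagrangian of the end point. This identity makes GENERIC attracting, which is impossible for a finite-dimensional lift with confining energy. If the dissipation potential is non-degenerate, small localized perturbations of the lifted motion give global smooth solutions that obey GENERIC exactly after a finite time.
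\end{abstract}

\tableofcontents

\section{Introduction}

Macroscopic systems relax, although the mechanics of their constituents is conservative. A geometric account of this fact has two tasks. It should locate the macroscopic evolution inside a Hamiltonian system, and it should explain why that evolution is still observed when the Hamiltonian system is prepared imperfectly.

The macroscopic evolution considered here is GENERIC \cite{go},
\begin{equation}\label{generic}
\dot x = X(x):=\LL(x)\Phi_x-\Xi_{x^*}(x,\Phi_x),
\end{equation}
where $x$ is a point of a manifold $M$, $\LL$ is a Poisson bivector, $\Phi$ a thermodynamic potential, and $\Xi(x,x^*)$ a dissipation potential. Esen, Grmela, and Pavelka \cite{EGP} have written \eqref{generic} as a projection of a Hamiltonian flow on $T^*M$, and of an evolution flow on $T^*M\times\mathbb R$. According to their Propositions 3.2 and 4.4, the lifted and the original dynamics are equivalent if and only if $\Xi(x,\Phi_x)$ is constant. Near an equilibrium, this Hamilton--Jacobi condition excludes dissipation. It can be enforced by subtracting a function of $x$ from the Hamiltonian, as is done in contact formulations \cite{Grmela} and in the theory of large deviations \cite{MPR,KLMP}; see also \cite{AEGP} for recent contact lifts. GENERIC then lives on an invariant submanifold, which in the symplectic setting cannot attract.

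Another line of work adds infinitely many degrees of freedom. It starts with the string of Lamb \cite{Lamb}, and it includes the Hamiltonian extensions of linear dissipation \cite{FS} and the derivation of a class of GENERIC systems from a linear heat bath \cite{MPZ}. The closest predecessors of our construction are two models of mechanical friction. Montgomery-Smith \cite{MS} attaches to a particle a nonlinear string whose energy density is the sum of a strictly convex Rayleigh function and its Legendre transform. His calculation is explicitly formal. It exhibits an outgoing wave, but it does not prove uniqueness, and it leaves open the sensitivity to initial data. Besharat, Radkovski, and Sibiryakov \cite{BRS} obtain position-dependent linear friction and gyroscopic forces from a sigma model, on which they impose an outgoing condition. The idea of a string that moves in the configuration space and stores its history is taken from these two papers.

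Does every GENERIC system admit such a lift, and is the lift stable? We construct the lift for an arbitrary bivector and an arbitrary convex dissipation potential. The main new result is the identity
\begin{equation}\label{intro-id}
\frac{d}{dt}\big(\text{energy of the string}-\text{momentum of the string}\big)=-\OM(x,\dot x),
\end{equation}
where $x$ is the end point of the string and $\OM\geq0$ is the Onsager--Machlup Lagrangian, which vanishes exactly on GENERIC. The quantity in parentheses is non-negative. The identity holds for solutions that contain both incoming and outgoing waves, and it yields the equivalence of the two levels as well as the stability.

Section \ref{s2} recalls the Onsager--Machlup Lagrangian and shows what finite-dimensional lifts cannot achieve. In Section \ref{s3} we build the lift, prove \eqref{intro-id}, and deduce the equivalence with GENERIC (Theorems \ref{T-id} and \ref{T-eq}). Section \ref{s4} establishes asymptotic attraction in general and attraction in finite time for non-degenerate potentials (Theorems \ref{T-asy} and \ref{T-fin}), with an application to mass action kinetics.

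\section{On Geometry of Finite-Dimensional Lifts}\label{s2}

This Section fixes the setting and collects the convex analysis used later. It then explains why we leave the finite-dimensional cotangent bundle.

\subsection{GENERIC and the Onsager--Machlup Lagrangian}

\textbf{Setting.} Throughout the paper, $M$ is a finite-dimensional manifold, $\Phi$ is a smooth function, and $\LL$ is a smooth bivector. The potential $\Xi$ is smooth on $T^*M$ and convex on each fiber, with $\Xi\geq0$ and $\Xi(x,0)=0$. We write $\Xi'$ and $\Xi''$ for its fiber derivatives and omit the base point when it is clear. The potential is called \emph{regular} if $\Xi''$ is positive definite everywhere. Regularity and evenness of $\Xi$ are assumed only where stated, and the Jacobi identity is never needed.

For an \emph{isolated system} with energy $E$ and entropy $S$, we choose the unit of temperature so that $\Phi=E-S$, and we require the usual degeneracies
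\begin{equation}\label{deg}
\LL S_x=0,\qquad \Xi(x,x^*+\lambda E_x)=\Xi(x,x^*)\quad\text{for all }\lambda\in\mathbb R.
\end{equation}
For even $\Xi$, Equation \eqref{generic} then reads $\dot x=\LL E_x+\Xi'(S_x)$.

\textbf{Bregman Divergence.} For two covectors at the same point, let
\begin{equation}
D(\mu,\eta)=\Xi(\mu)-\Xi(\eta)-\Xi'(\eta)\cdot(\mu-\eta)\geq0.
\end{equation}
If $D(\mu,\eta)=0$, then $\mu$ minimizes $D(\cdot,\eta)$, and so $\Xi'(\mu)=\Xi'(\eta)$. Since $D(\mu,\eta)+D(\eta,\mu)=(\mu-\eta)\cdot(\Xi'(\mu)-\Xi'(\eta))$, the converse holds too. Thus
\begin{equation}\label{Dzero}
D(\mu,\eta)=0\iff\Xi'(\mu)=\Xi'(\eta)\iff D(\eta,\mu)=0 .
\end{equation}
In particular, the dissipation rate $\sigma=-\Phi_x\cdot X=\Phi_x\cdot\Xi'(\Phi_x)\geq0$ vanishes exactly where the irreversible part $\Xi'(\Phi_x)$ of GENERIC does.

\textbf{Onsager--Machlup Lagrangian.} Let $\Xi^*(w)=\sup_\eta(\eta\cdot w-\Xi(\eta))$, which takes values in $[0,\infty]$. Following \cite{OM,MPR,KLMP}, define
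\begin{equation}\label{OMdef}
\begin{split}
\OM(x,\dot x)&=\Xi(\Phi_x)+\Xi^*(\LL\Phi_x-\dot x)+\Phi_x\cdot\dot x\\
&=\sup_\zeta\big[\zeta\cdot(X(x)-\dot x)-D(\Phi_x+\zeta,\Phi_x)\big].
\end{split}
\end{equation}
The second line shows that $\OM$ is non-negative and lower semicontinuous, and that it vanishes if and only if $\dot x=X(x)$. From $\Xi^*(\Xi'(\mu))=\mu\cdot\Xi'(\mu)-\Xi(\mu)$ and the skew-symmetry of $\LL$, we also obtain
\begin{equation}\label{OMD}
\OM\big(x,\LL\Phi_x-\Xi'(\mu)\big)=D(\Phi_x,\mu).
\end{equation}

\subsection{Limits of the Cotangent Lift}

\textbf{The Hamilton--Jacobi Condition.} The lift of \cite{EGP} is generated by the dynamic potential
\begin{equation}
\Psi(x,x^*)=x^*\cdot\LL\Phi_x-\Xi(x,x^*),
\end{equation}
and the condition for equivalence is that $\Psi(x,\Phi_x)=-\Xi(x,\Phi_x)$ be constant. If $\Phi$ has a critical point, the constant is zero. Then $\Phi_x$ minimizes $\Xi(x,\cdot)$ at every $x$, and $\sigma\equiv0$. (The reaction example in \cite{EGP} avoids this conclusion because its potential does not vanish at $x^*=0$.) The shifted Hamiltonian $\Psi(x,x^*)-\Psi(x,\Phi_x)$ satisfies the condition identically, but it meets two obstacles that are common to all finite-dimensional lifts.

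\textbf{Two Obstacles.} Let $H$ be a smooth Hamiltonian on a finite-dimensional symplectic manifold $P$, and let $\rho:P\to M$ be smooth. Both arguments below are classical; for the first, compare \cite{Gorban}.

Suppose first that $H\geq\Phi\circ\rho$, with equality at a point $y$, as the principle of maximum entropy would require. Then $dH=d(\Phi\circ\rho)$ at $y$, and hence $X_H(\Phi\circ\rho)=X_H(H)=0$ there. If the trajectory of $y$ projects to GENERIC, then $\sigma(\rho(y))=0$.

Suppose next that $H$ has compact sublevel sets. Let $f\geq0$ be lower semicontinuous and integrable in time along every forward trajectory. If $f$ were positive somewhere, its integral over a unit time would exceed a positive constant for all starting points in an open set. Poincar\'e recurrence would then give a trajectory with infinite integral, so $f=0$. If all projected trajectories have finite Onsager--Machlup action, this applies to $f=\OM(\rho,T\rho\circ X_H)$, and all of them solve GENERIC. It then applies to $f=\sigma\circ\rho$, whose time integral is the bounded decrease of $\Phi$. We have shown the following.

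\begin{proposition}\label{P-no}
For a smooth Hamiltonian $H$ on a finite-dimensional symplectic manifold $P$ and a smooth map $\rho:P\to M$:
\begin{enumerate}
\item If $H\geq\Phi\circ\rho$ with equality at $y$, and the forward trajectory of $y$ projects to a solution of GENERIC, then $\sigma(\rho(y))=0$.
\item If $H$ has compact sublevel sets and $\int_0^\infty\OM\,dt<\infty$ along every projected trajectory, then $\sigma=0$ on $\rho(P)$.
\end{enumerate}
\end{proposition}

\section{On Geometry of the Path-Space Lift}\label{s3}

We now replace the point $x$ by a path that ends at $x$. The resulting Hamiltonian system overcomes both obstacles.

\subsection{Hamiltonian Dynamics on Path Space}

\textbf{Skew Dynamic Potential.} For two covectors $\mu,\eta$ at $x$, we set
\begin{equation}\label{G}
G(x,\mu,\eta)=\Xi(x,\mu)-\Xi(x,\eta)+\eta\cdot\LL(x)\mu .
\end{equation}
This function is convex in $\mu$ and changes sign when $\mu$ and $\eta$ are exchanged. Saddle functions of this kind represent monotone operators \cite{Krauss}. The link with the cotangent lift is
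\[
G(x,\mu,\Phi_x)=\Psi(x,\Phi_x)-\Psi(x,\mu).
\]
The role of the Hamilton--Jacobi condition will be played by the identity $G(x,\mu,\mu)=0$.

\textbf{The Hamiltonian.} A configuration is a path $u:[0,\infty)\to M$ with parameter $\xi$, which we call the string. Its end point is $x=u(0)$. The canonical momentum is a covector field along $u$, written as $-\mu$. A second covector field $\eta$ serves as the parameter of a Morse family, in the way that \cite{EGP} treats constraints. The Hamiltonian is
\begin{equation}\label{H}
\HH=\Phi(u(0))+\int_0^\infty h\,d\xi,\qquad h=G(u,\mu,\eta)+\eta\cdot u_\xi .
\end{equation}
The density $h$ depends on $\LL$ and $\Xi$ only, so one string serves all potentials $\Phi$.

Hamilton's principle requires that $\int\big(\int\mu\cdot u_t\,d\xi+\HH\big)dt$ be stationary. Variations of $\mu$, of $\eta$, of $u$ in the interior, and of the end point give, in this order,
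\begin{subequations}\label{sys}
\begin{align}
u_t&=-G_\mu=\LL\eta-\Xi'(\mu),\label{sa}\\
u_\xi&=-G_\eta=\Xi'(\eta)-\LL\mu,\label{sb}\\
\mu_t+\eta_\xi&=G_x,\label{sc}\\
\eta(t,0)&=\Phi_x(x(t)).\label{sd}
\end{align}
\end{subequations}
These equations are written in charts, and they are intrinsic because the action is. The Lagrangian submanifold $\operatorname{im}d\Phi$, which has to be invariant in \cite{EGP}, appears here as the boundary condition. For $\Xi=0$, the interior equations are those of the Poisson sigma model \cite{SS}.

By \eqref{sb}, the energy density equals
\begin{equation}\label{hpos}
h=\Xi(u,\mu)+\Xi^*(u,u_\xi+\LL\mu)\geq0 ,
\end{equation}
which has the form of a self-dual Lagrangian \cite{Gh}. For regular $\Xi$, Equation \eqref{sb} determines $\eta$, and \eqref{sys} is an explicit Hamiltonian system for $(u,\mu)$. For degenerate $\Xi$, it is an implicit Hamiltonian system with constraints.

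\textbf{Localized Solutions.} A \emph{localized solution} is a $C^1$ triple $(u,\mu,\eta)$ on $[0,T)\times[0,\infty)$, with $T\leq\infty$, that satisfies \eqref{sys} and whose energy density vanishes for large $\xi$, uniformly on compact time intervals. Then $u$ is $C^2$ by \eqref{sa} and \eqref{sb}. We can write $h=\Xi(\mu)+D(0,\eta)$, so by \eqref{Dzero}
\begin{equation}\label{far}
\Xi'(\mu)=\Xi'(\eta)=0\qquad\text{wherever }h=0 .
\end{equation}

\subsection{The Onsager--Machlup Identity}

\textbf{Energy and Momentum.} Using \eqref{sa}--\eqref{sc}, we compute
\begin{equation}\label{en}
\begin{split}
\partial_th&=G_x\cdot u_t+G_\mu\cdot\mu_t+(G_\eta+u_\xi)\cdot\eta_t+\eta\cdot u_{\xi t}\\
&=\eta_\xi\cdot u_t+\eta\cdot u_{t\xi}=\partial_\xi(\eta\cdot u_t).
\end{split}
\end{equation}
The flux $\eta\cdot u_t$ vanishes for large $\xi$ by \eqref{sa} and \eqref{far}, and at $\xi=0$ it equals $d\Phi(x)/dt$. Hence $\HH$ is conserved. The same computation with $t$ and $\xi$ exchanged gives
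\begin{equation}\label{mom}
\begin{split}
\partial_\xi(G+\mu\cdot u_t)&=G_x\cdot u_\xi+G_\eta\cdot\eta_\xi+(G_\mu+u_t)\cdot\mu_\xi+\mu\cdot u_{t\xi}\\
&=\mu_t\cdot u_\xi+\mu\cdot u_{\xi t}=\partial_t(\mu\cdot u_\xi).
\end{split}
\end{equation}
Here $\mu\cdot u_\xi$ is the density of the momentum that generates translations along the string.

\textbf{Their Difference.} Subtracting \eqref{mom} from \eqref{en}, we get
\begin{equation}\label{bb}
\partial_tb=\partial_\xi b^*,\qquad b=G+(\eta-\mu)\cdot u_\xi,\qquad b^*=(\eta-\mu)\cdot u_t-G .
\end{equation}
When \eqref{sa} and \eqref{sb} are substituted, all terms containing $\LL$ cancel:
\begin{equation}\label{bD}
\begin{split}
b&=\Xi(\mu)-\Xi(\eta)+(\eta-\mu)\cdot\Xi'(\eta)=D(\mu,\eta),\\
b^*&=\Xi(\eta)-\Xi(\mu)-(\eta-\mu)\cdot\Xi'(\mu)=D(\eta,\mu).
\end{split}
\end{equation}
The density and the flux are thus one divergence with its arguments in the two possible orders. Both are non-negative, so $b$ can only flow towards the end point. We call
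\begin{equation}
\BB=\int_0^\infty b\,d\xi=\int_0^\infty h\,d\xi-\int_0^\infty\mu\cdot u_\xi\,d\xi
\end{equation}
the \emph{incoming content} of the string. The inequality $\BB\geq0$ is a bound of Bogomolny type \cite{Bog}.

For large $\xi$, both $b$ and $b^*$ vanish by \eqref{Dzero} and \eqref{far}. At $\xi=0$ we have $\eta=\Phi_x$ and $\dot x=\LL\Phi_x-\Xi'(\mu)$, so \eqref{OMD} gives $b^*=\OM(x,\dot x)$. Therefore $\dot\BB=-\OM(x,\dot x)$.

If $\Xi$ is even, the Fenchel inequality and \eqref{hpos} also give
\[
-\mu\cdot u_\xi=(-\mu)\cdot(u_\xi+\LL\mu)\leq h,
\]
that is, $b\leq2h$. We have proved the central result of the paper.

\begin{theorem}\label{T-id}
Along every localized solution of \eqref{sys}, the Hamiltonian is constant, $\Phi(x(t))\leq\HH$, $\BB(t)\geq0$, and
\begin{equation}\label{ID}
\BB(t)+\int_0^t\OM(x,\dot x)\,ds=\BB(0).
\end{equation}
If $\Xi$ is even, then also
\begin{equation}\label{half}
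\HH\geq\Phi(x(0))+\frac12\int_0^t\OM(x,\dot x)\,ds .
\end{equation}
\end{theorem}

In words, the end point can deviate from GENERIC only by absorbing incoming content, and the amount absorbed is the Onsager--Machlup action of its path.

\subsection{GENERIC as the Motion of the End Point}

\textbf{Projection.} If $\BB(0)=0$, both non-negative terms on the left side of \eqref{ID} vanish. The state remains in $\{\BB=0\}$, and the end point solves GENERIC.

\textbf{Lift.} Conversely, let $x(t)$ solve GENERIC on $[0,T)$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For $R>0$, consider
\begin{equation}\label{prof}
\dot\gamma=\LL\nu-\Xi'(\gamma,\nu),\qquad\nu(s)=\chi(s/R)\,\Phi_x(\gamma(s)),\qquad\gamma(0)=x(0).
\end{equation}
The right side is bounded near $x(0)$ uniformly in $R$, so for small $R$ the solution exists on $[-R,0]$. It is constant for $s\leq-R$, and it coincides with $x(s)$ for $s\geq0$. Now put
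\begin{equation}\label{wave}
u(t,\xi)=\gamma(t-\xi),\qquad\mu(t,\xi)=\eta(t,\xi)=\nu(t-\xi).
\end{equation}
Equations \eqref{sa} and \eqref{sb} both reduce to the first equation in \eqref{prof}. The left side of \eqref{sc} is zero, and so is the right side, because $G(x,\nu,\nu)=0$ for all $x$. The boundary condition holds for $t\geq0$. Finally, $b=0$ and $h=\nu\cdot\Xi'(\nu)$, so the initial energy of the string is $O(R)$.

\begin{theorem}\label{T-eq}
For any bivector $\LL$, potential $\Phi$, and convex dissipation potential $\Xi$, the following conditions on a curve $x:[0,T)\to M$ are equivalent:
\begin{enumerate}
\item The curve solves GENERIC \eqref{generic}.
\item The curve is the end point of a localized solution of \eqref{sys} with $\BB(0)=0$.
\end{enumerate}
The set $\{\BB=0\}$ is forward invariant, and the lift can be chosen with arbitrarily small initial energy of the string.
\end{theorem}

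With $\varphi_t$ denoting the GENERIC flow, the following diagram therefore commutes for every localized solution that starts in $\{\BB=0\}$:
\begin{equation}
\xymatrix{
\{\BB=0\}\ar[rrr]^{\text{Hamiltonian evolution}}\ar[d]_{u\mapsto u(0)}&&&\{\BB=0\}\ar[d]^{u\mapsto u(0)}\\
M\ar[rrr]^{\varphi_t}&&&M}
\end{equation}

\subsection{Thermodynamic Content of the Lift}

\textbf{Reversibility.} Suppose that $\Xi$ is even and that an involution $I$ of $M$ preserves $\Phi$ and $\Xi$ and changes the sign of $\LL$. These are the Onsager--Casimir relations. Let $I$ act on covectors by its cotangent lift. Then $G(Iu,-I\mu,I\eta)=G(u,\mu,\eta)$, and the transformation
\[
(u,\mu,\eta)(t,\xi)\mapsto(Iu,-I\mu,I\eta)(-t,\xi)
\]
preserves the action. The lifted dynamics is thus reversible.

\textbf{Energy and Entropy.} For an isolated system, define
\begin{equation}
E^\uparrow=E(u(0)),\qquad S^\uparrow=S(u(0))-\int_0^\infty h\,d\xi,\qquad\HH=E^\uparrow-S^\uparrow .
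\end{equation}
By \eqref{deg}, $E_x\cdot\Xi'(\mu)=0$ for every $\mu$, and $E_x\cdot\LL\Phi_x=0$. Hence $E^\uparrow$ is conserved, and so is $S^\uparrow$. Among the states with a given end point $x_0$, the entropy $S^\uparrow$ attains its maximum $S(x_0)$ at the \emph{rest state} $u\equiv x_0$, $\mu=\eta=0$.

\textbf{Evolution of the Rest State.} Away from equilibrium, the rest state violates \eqref{sd} at the initial instant, and a front is emitted. We therefore admit localized solutions that are $C^1$ up to the line $\xi=t$ from either side, with $u$ continuous and \eqref{sc} valid in the sense of distributions. Across the line, these requirements make $u_t+u_\xi$ and $\eta-\mu$ continuous. By \eqref{bb},
\[
b+b^*=(\eta-\mu)\cdot(u_t+u_\xi)
\]
is continuous as well. This is exactly the jump condition for $\partial_tb=\partial_\xi b^*$, so \eqref{ID} remains true. One such solution is \eqref{wave}, with $(\gamma,\nu)=(x_0,0)$ for $s<0$ and $(\gamma,\nu)=(x(s),\Phi_x(x(s)))$ for $s\geq0$, where $x(s)=\varphi_s(x_0)$. Since the rest state has $\BB=0$, we obtain the property excluded by Proposition \ref{P-no}(1).

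\begin{proposition}
The rest state at $x_0$ minimizes $\HH$ among the states with end point $x_0$, and the minimum is $\Phi(x_0)$. It is the initial state of a localized solution with a front along $\xi=t$. The end point of every such solution is $\varphi_t(x_0)$.
\end{proposition}

\section{On Stability of the Lifted GENERIC}\label{s4}

We turn to initial states with $\BB>0$. The first result applies to every dissipation potential. The second one, for regular potentials, includes the existence of the perturbed solutions.

\subsection{Asymptotic Attraction}

Consider a localized solution defined for all $t\geq0$, and assume that $K=\{\Phi\leq\HH\}$ is compact. The end point stays in $K$, and $K$ is forward invariant under $\varphi_t$. By \eqref{ID},
\begin{equation}\label{a}
a(t):=\int_t^\infty\OM(x,\dot x)\,ds\leq\BB(0),\qquad a(t)\to0\quad\text{as }t\to\infty .
\end{equation}

Embed $M$ in a Euclidean space and use the induced norms. On $K$ we have $D(\Phi_x+\zeta,\Phi_x)\leq C|\zeta|^2$ for $|\zeta|\leq1$. Taking the supremum in \eqref{OMdef} over $|\zeta|=\delta\leq1$ gives
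\[
\delta\,|\dot x-X(x)|\leq\OM(x,\dot x)+C\delta^2 .
\]
We integrate over $[t,t+\tau]$ and choose $\delta=\min(1,\sqrt{a(t)})$; if $a(t)=0$, the curve already solves GENERIC. The result is
\[
\int_t^{t+\tau}|\dot x-X(x)|\,ds\leq a(t)+(1+C\tau)\sqrt{a(t)} .
\]
Since $X$ is Lipschitz on $K$, the Gronwall inequality yields
\begin{equation}\label{shadow}
\sup_{0\leq s\leq\tau}\big|x(t+s)-\varphi_s(x(t))\big|\leq C_\tau\big(a(t)+\sqrt{a(t)}\big).
\end{equation}

The first line of \eqref{OMdef} shows that $d\Phi(x)/dt\leq\OM$. Hence $\Phi(x(t))-\int_0^t\OM\,ds$ is non-increasing and bounded, and $\Phi(x(t))$ converges. If $y$ is a limit point of $x(t)$, then by \eqref{shadow} so is $\varphi_s(y)$ for each $s\geq0$. Therefore $\Phi$ is constant along the forward orbit of $y$.

\begin{theorem}\label{T-asy}
For every global localized solution for which $\{\Phi\leq\HH\}$ is compact, the end point satisfies \eqref{a} and \eqref{shadow}. The constant $C_\tau$ depends only on $\tau$, on the value of $\HH$, and on the GENERIC system. Every limit point of $x(t)$ lies on a forward GENERIC orbit along which $\sigma=0$. If the only such orbit in $\{\Phi\leq\HH\}$ is an equilibrium, then $x(t)$ converges to it.
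\end{theorem}

\subsection{Attraction in Finite Time}\label{s-fin}

In this subsection, $M$ is open in $\mathbb R^n$, the potential $\Xi$ is regular, and GENERIC solutions exist for all positive times. An \emph{admissible initial state} is a smooth triple $(u,\mu,\eta)$ that satisfies \eqref{sb}, has $\mu=\eta=0$ for large $\xi$, and is compatible with \eqref{sd} to all orders at $t=\xi=0$.

Stability of travelling waves on the whole line has been proved under null conditions and decay assumptions \cite{CS}. Here the end point keeps emitting waves, and we use the balance law \eqref{bb} instead.

\textbf{Symmetric Hyperbolic Form.} Let $q$ and $v$ denote the right sides of \eqref{sa} and \eqref{sb}, and let $q_x,v_x$ be their derivatives at fixed $\mu,\eta$. With $K_\mu=\Xi''(u,\mu)$ and $K_\eta=\Xi''(u,\eta)$, the chain rule gives
\begin{equation}\label{chain}
\partial_tv-\partial_\xi q=K_\eta\eta_t+K_\mu\mu_\xi-\LL(\mu_t+\eta_\xi)+v_xu_t-q_xu_\xi .
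\end{equation}
This expression vanishes on solutions. Put $\theta=\eta-\Phi_x(u)$. Every smooth solution of \eqref{sys} then satisfies
\begin{equation}\label{E}
\begin{split}
u_t-u_\xi&=q-v,\\
K_\mu\mu_t+K_\mu\theta_\xi&=K_\mu(G_x-\Phi_{xx}v),\\
K_\eta\theta_t+K_\mu\mu_\xi&=\LL G_x+q_xv-v_xq-K_\eta\Phi_{xx}q,
\end{split}
\end{equation}
with the boundary condition $\theta(t,0)=0$.

Conversely, take a smooth solution of \eqref{E} and set $r=u_\xi-v$. Then $u_t=q+r$ and $\mu_t+\eta_\xi=G_x+\Phi_{xx}r$, and \eqref{chain} leads to
\[
r_t-r_\xi=-\big(K_\eta\Phi_{xx}-\LL\Phi_{xx}+v_x-q_x\big)r .
\]
The characteristic of this linear equation through $(t,\xi)$ starts at $(0,\xi+t)$. If $r=0$ initially, then $r\equiv0$ and \eqref{sys} holds.

For $U=(u,\mu,\theta)$, system \eqref{E} has the form
\begin{equation}\label{AB}
A(U)U_t+B(U)U_\xi=F(U),\qquad U(t,0)\in N=\{\theta=0\},
\end{equation}
where
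\[
A=\begin{pmatrix}\mathbb I&0&0\\0&K_\mu&0\\0&0&K_\eta\end{pmatrix},\qquad
B=\begin{pmatrix}-\mathbb I&0&0\\0&0&K_\mu\\0&K_\mu&0\end{pmatrix}.
\]
Both matrices are symmetric, $A$ is positive definite, and $B$ is invertible with $2n$ negative eigenvalues. The form $V\cdot BV$ is non-positive on the $2n$-dimensional space $N$, so $N$ is maximal with this property. Rest states are constant solutions of the interior equations.

\textbf{Local Theory.} We use the standard theorem on symmetric hyperbolic systems with a non-characteristic boundary \cite{RM,Schochet,BGS}, in the following form. Suppose that \eqref{AB} has smooth coefficients, that $A$ and $B$ are symmetric with $A>0$ and $B$ invertible, and that $N$ is a fixed subspace, maximal non-positive for $B$. Let the initial data be smooth, compatible to all orders, and equal to a constant solution for large $\xi$. Then there is a unique local smooth solution, and disturbances propagate with finite speed. The solution can be continued as long as $U$ stays in a compact subset of the domain of the coefficients and $U_\xi$ stays bounded in $H^1$.

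\textbf{Closeness to the Outgoing Wave.} Let $\bar U$ be a smooth solution of the form \eqref{wave}, with $\nu(s)=0$ for $s\leq-R$, and fix $T>R$. On $[0,T]\times[0,\infty)$, the range of $\bar U$ is compact and its derivatives are bounded. Consider an admissible initial state that agrees with $\bar U(0)$ for $\xi\geq R$ and is $\delta$-close to it in $H^2(0,R)$. The difference $W=U-\bar U$ has compact support in $\xi$, satisfies $W(t,0)\in N$, and solves
\begin{equation}\label{W}
\begin{gathered}
A(U)W_t+B(U)W_\xi=f(t,\xi,W),\\
f=F(\bar U+W)-A(\bar U+W)\bar U_t-B(\bar U+W)\bar U_\xi .
\end{gathered}
\end{equation}
Note that $f(t,\xi,0)=0$.

Choose $\epsilon>0$ so that the closed $\epsilon$-neighborhood of the range of $\bar U$ lies in $M\times\mathbb R^{2n}$. Work on a time interval $[0,t_1]\subset[0,T]$ on which $|W|+|W_t|\leq\epsilon$, and put $w=|W|+|W_t|+|W_{tt}|$. Solving \eqref{W} for $W_\xi$ and differentiating the result once, we find
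\begin{equation}\label{normal}
|W_\xi|\leq C\epsilon,\qquad|W_\xi|+|W_{t\xi}|+|W_{\xi\xi}|\leq Cw .
\end{equation}
For $j=0,1,2$, the function $V_j=\partial_t^jW$ satisfies
\[
A\,\partial_tV_j+B\,\partial_\xi V_j=f_j,\qquad V_j(t,0)\in N .
\]
The remainder $f_j$ contains derivatives of $W$ of order at most two, is affine in those of order two, and vanishes with $W$ and its derivatives. Since the first derivatives are bounded, $|f_j|\leq Cw$. The energy $\mathcal E=\sum_{j=0}^2\int_0^\infty V_j\cdot AV_j\,d\xi$ therefore obeys
\[
\dot{\mathcal E}=\sum_{j=0}^2\Big(V_j\cdot BV_j\big|_{\xi=0}+\int_0^\infty V_j\cdot\big[(\partial_tA+\partial_\xi B)V_j+2f_j\big]d\xi\Big)\leq C\mathcal E .
\]
Solving \eqref{W} for $W_t$ at $t=0$ gives $\mathcal E(0)\leq C\delta^2$. By \eqref{normal} and the Sobolev inequality,
\[
\sup_\xi\big(|W|+|W_t|\big)+\|W\|_{H^2}\leq C\sqrt{\mathcal E}\leq C_T\,\delta .
\]
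For $C_T\delta\leq\epsilon/2$, this improves the assumed bound. By continuity and the local theory, the solution exists on $[0,T]$, and $|W|\leq C_T\delta$ there.

\textbf{Exit of the Incoming Wave.} Fix $c\in(R/T,1)$. Since $\mu=\eta$ for $\bar U$, the difference $\mu-\eta$ is of order $\delta$ for $U$. By Taylor's formula and regularity, the ratio $D(\eta,\mu)/D(\mu,\eta)$ tends to one as $\mu-\eta\to0$, uniformly on compact sets. After decreasing $\delta$, we thus have $b^*\geq cb$ on $[0,T]\times[0,\infty)$. For $0\leq t\leq R/c$, Equation \eqref{bb} gives
\begin{equation}
\frac{d}{dt}\int_{R-ct}^\infty b\,d\xi=(cb-b^*)\big|_{\xi=R-ct}\leq0 .
\end{equation}
The integral is zero at $t=0$. Hence $\BB(R/c)=0$, and by \eqref{ID} we have $\BB=0$ on $[R/c,T]$.

On this interval $\mu=\eta$, because $\Xi$ is regular. Equations \eqref{sa}--\eqref{sc} then give $u_t+u_\xi=0$ and $\mu_t+\mu_\xi=0$. The solution is a travelling wave whose profile solves GENERIC on $[R/c,T]$. Continuing the profile by the GENERIC flow extends the solution smoothly to all later times, and the extension is unique by the local theory. This completes the proof of the following theorem.

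\begin{theorem}\label{T-fin}
Let $M\subset\mathbb R^n$ be open, let $\Xi$ be regular, and let the GENERIC flow be forward complete. Let $\bar U$ be a smooth outgoing solution \eqref{wave} with $\nu(s)=0$ for $s\leq-R$, and let $T>R$. There is $\delta>0$ such that every admissible initial state that agrees with $\bar U(0)$ for $\xi\geq R$ and is $\delta$-close to it in $H^2(0,R)$ has the following properties:
\begin{enumerate}
\item It generates a unique smooth localized solution of \eqref{sys} for all $t\geq0$.
\item The end point solves GENERIC exactly for all $t\geq T$.
\item The total action is $\int_0^\infty\OM(x,\dot x)\,dt=\BB(0)$.
\end{enumerate}
\end{theorem}

The outgoing wave $\bar U$ may be large, so the initial point may be far from equilibrium.

\textbf{Sharpness of the Energy Bound.} Let $\Xi$ be even, and let $\bar U$ be the rest state at a critical point $x_0$ of $\Phi$. Take a small non-constant smooth loop $u$ that equals $x_0$ near $\xi=0$ and for $\xi\geq R$. Since $\Xi''+\LL$ is invertible, we can solve $u_\xi=\Xi'(\eta)+\LL\eta$ for $\eta$ and set $\mu=-\eta$. This state is admissible and has $b=2h$. Theorem \ref{T-fin} then gives equality in \eqref{half} for $t\geq T$, so the factor $1/2$ is optimal.

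\textbf{Isolated Systems.} By \eqref{deg}, the potential of an isolated system is degenerate along $E_x$. This direction can be removed before lifting. Suppose that $(y,e)$ are coordinates with $e=E$ and $S_e>0$. Then $\Xi$ does not depend on the covector component dual to $e$, and $\LL S_x=0$ gives $\LL^{ye}=-\LL^{yy}S_y/S_e$. On an energy level, GENERIC becomes
\[
\dot y=\frac{\LL^{yy}}{S_e}(-S_y)-\Xi_{y^*}(-S_y).
\]
This is again of the form \eqref{generic}, with potential $-S$ and bivector $\LL^{yy}/S_e$. Theorem \ref{T-fin} applies to it when $\Xi_{y^*y^*}>0$ and the flow is forward complete.

\subsection{Some Examples}

\textbf{Example: Mass Action Kinetics.} Consider reactions $\alpha_r\leftrightarrow\beta_r$, with stoichiometric vectors of non-negative integers and positive rate constants. Assume detailed balance, $k_r^+\bar c^{\,\alpha_r}=k_r^-\bar c^{\,\beta_r}$, for some positive concentrations $\bar c$. Take $\LL=0$ and
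\[
\Phi=\sum_ic_i\Big(\ln\frac{c_i}{\bar c_i}-1\Big),\qquad
\Xi=\sum_r4\sqrt{k_r^+k_r^-c^{\alpha_r+\beta_r}}\Big(\cosh\frac{(\alpha_r-\beta_r)\cdot c^*}{2}-1\Big).
\]
Equation \eqref{generic} is the law of mass action,
\[
\dot c=\sum_r\big(k_r^+c^{\alpha_r}-k_r^-c^{\beta_r}\big)(\beta_r-\alpha_r).
\]
Let $M$ be a positive stoichiometric class. The vectors $\alpha_r-\beta_r$ span its tangent space, so $\Xi$ is regular on $T^*M$. Solutions are bounded because $\Phi$ decreases, and they remain positive because $\dot c_i\geq-Cc_i$. Theorem \ref{T-fin} therefore applies to every such network. Moreover, $\frac12\int\OM\,dt$ is the large-deviation rate of the underlying jump process \cite{MPPR}. By \eqref{half}, the string needs at least this much initial energy to drive the concentrations along a prescribed path.

\textbf{Example: Quadratic Potential.} Let $M=\mathbb R^n$ and $\Xi=\frac12x^*\cdot\Lambda(x)x^*$ with $\Lambda$ positive definite. Suppose that $\Lambda$, $\Lambda^{-1}$, and $\LL$ are bounded and that $\Phi$ has compact sublevel sets. The string is then a sigma model as in \cite{BRS}, and no smallness is needed. Indeed, the difference and the sum of \eqref{en} and \eqref{mom} read
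\[
(\partial_t\mp\partial_\xi)\big[(\mu\mp\eta)\cdot\Lambda(\mu\mp\eta)\big]=0 .
\]
The first equation bounds $\mu-\eta$. At $\xi=0$ we have $\mu+\eta=2\Phi_x+(\mu-\eta)$, which is bounded since $\Phi(x)\leq\HH$. The second equation then bounds $\mu+\eta$. Hence $u_t$ is bounded, and $U$ stays in a compact set on finite time intervals.

In the variables $u$ and $\mu\pm\theta$, system \eqref{E} is semilinear with constant speeds $\pm1$. Its derivatives satisfy linear equations along the characteristics, so they cannot blow up either. Every admissible initial state thus generates a global solution, with
\[
\OM(x(t),\dot x(t))=b(0,t).
\]
If the initial state has $\mu=\eta$ for $\xi\geq R$, the end point obeys GENERIC exactly for $t\geq R$.

\textbf{Example: A Particle with Friction.} Let $x=(q,p)$ with the canonical bivector, $\Phi=p^2/2m+V(q)$, and the degenerate potential $\Xi=\frac\zeta2(p^*)^2$ with $\zeta>0$. For $u=(Q,P)$, Equations \eqref{sa} and \eqref{sb} give
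\[
\eta_p=Q_t,\qquad\mu_p=-Q_\xi,\qquad\eta_q=\zeta Q_\xi-P_t,\qquad\mu_q=P_\xi-\zeta Q_t .
\]
The remaining equations become
\[
Q_{tt}=Q_{\xi\xi},\qquad\dot q=\frac pm,\qquad\dot p=-V_q+\zeta Q_\xi(t,0),
\]
with $h=\frac\zeta2(Q_t^2+Q_\xi^2)$ and $b=\frac\zeta2(Q_t+Q_\xi)^2$. We recover the model of Lamb \cite{Lamb}. The field $P$ is arbitrary in the interior. This shows why, for degenerate potentials, we assert uniqueness for the end point and not for the whole string.

\section{Conclusion}

We have lifted GENERIC to a canonical Hamiltonian system on the cotangent bundle of path space. The bivector and the dissipation potential enter through the single skew function \eqref{G}, and the thermodynamic potential enters through the boundary condition.

In Section \ref{s3}, the lifted and the original dynamics are shown to be equivalent for every convex dissipation potential, without the Hamilton--Jacobi condition of \cite{EGP}. The proof rests on identity \eqref{ID}, which identifies the Onsager--Machlup action with the absorbed part of the energy minus the momentum of the string. Section \ref{s4} uses the same identity to show that GENERIC attracts the other localized solutions, asymptotically under a compactness assumption, and in finite time under the hypotheses of Theorem \ref{T-fin}. By Proposition \ref{P-no}, neither the evolution from maximum-entropy states nor the finiteness of the action along all motions can be obtained from a smooth, confining, finite-dimensional lift with dissipation.

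Three limitations remain. For degenerate potentials the lift is implicit, and although Theorems \ref{T-id} and \ref{T-asy} apply to its solutions, we do not prove that arbitrary initial states generate one. For non-quadratic potentials, large incoming waves may form shocks, and we do not continue solutions past them. Finally, the string has finite energy, so a bath at positive temperature as in \cite{MPZ} is not covered.

\begin{thebibliography}{99}
\bibitem{go} M. Grmela and H. C. \"Ottinger, Dynamics and thermodynamics of complex fluids. I, Phys. Rev. E 56 (1997), 6620.
\bibitem{EGP} O. Esen, M. Grmela, and M. Pavelka, On the role of geometry in statistical mechanics and thermodynamics I: Geometric perspective, arXiv:2205.10315.
\bibitem{Grmela} M. Grmela, Contact geometry of mesoscopic thermodynamics and dynamics, Entropy 16 (2014), 1652.
\bibitem{MPR} A. Mielke, M. A. Peletier, and D. R. M. Renger, On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion, Potential Anal. 41 (2014), 1293.
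\bibitem{KLMP} R. C. Kraaij, A. Lazarescu, C. Maes, and M. A. Peletier, Fluctuation symmetry leads to GENERIC equations with non-quadratic dissipation, arXiv:1712.10217.
\bibitem{AEGP} B. Ate\c{s}li, O. Esen, M. Grmela, and M. Pavelka, On geometry of dissipation in multiscale dynamics and thermodynamics, arXiv:2510.24300.
\bibitem{Lamb} H. Lamb, On a peculiarity of the wave-system due to the free vibrations of a nucleus in an extended medium, Proc. London Math. Soc. 32 (1900), 208.
\bibitem{FS} A. Figotin and J. H. Schenker, Hamiltonian structure for dispersive and dissipative dynamical systems, J. Stat. Phys. 128 (2007), 969.
\bibitem{MPZ} A. Mielke, M. A. Peletier, and J. Zimmer, Deriving a GENERIC system from a Hamiltonian system, arXiv:2404.09284.
\bibitem{MS} S. Montgomery-Smith, Hamiltonians representing equations of motion with damping due to friction, Electron. J. Differential Equations 2014, No. 89; arXiv:1306.4641.
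\bibitem{BRS} A. Besharat, J. Radkovski, and S. Sibiryakov, Effective action for dissipative and nonholonomic systems, arXiv:2308.08695.
\bibitem{OM} L. Onsager and S. Machlup, Fluctuations and irreversible processes, Phys. Rev. 91 (1953), 1505.
\bibitem{Gorban} A. N. Gorban, I. V. Karlin, H. C. \"Ottinger, and L. L. Tatarinova, Ehrenfest's argument extended to a formalism of nonequilibrium thermodynamics, Phys. Rev. E 63 (2001), 066124.
\bibitem{Krauss} E. Krauss, A representation of maximal monotone operators by saddle functions, Rev. Roumaine Math. Pures Appl. 30 (1985), 823.
\bibitem{SS} P. Schaller and T. Strobl, Poisson structure induced (topological) field theories, Mod. Phys. Lett. A 9 (1994), 3129.
\bibitem{Gh} N. Ghoussoub, \emph{Self-dual Partial Differential Systems and Their Variational Principles}, Springer, 2009.
\bibitem{Bog} E. B. Bogomolny, The stability of classical solutions, Sov. J. Nucl. Phys. 24 (1976), 449.
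\bibitem{CS} L. D. Cha and A. Shao, Global stability of traveling waves for $(1+1)$-dimensional systems of quasilinear wave equations, arXiv:2008.09991.
\bibitem{RM} J. Rauch and F. J. Massey, Differentiability of solutions to hyperbolic initial-boundary value problems, Trans. Amer. Math. Soc. 189 (1974), 303.
\bibitem{Schochet} S. Schochet, The compressible Euler equations in a bounded domain: existence of solutions and the incompressible limit, Commun. Math. Phys. 104 (1986), 49.
\bibitem{BGS} S. Benzoni-Gavage and D. Serre, \emph{Multi-dimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.
\bibitem{MPPR} A. Mielke, R. I. A. Patterson, M. A. Peletier, and D. R. M. Renger, Non-equilibrium thermodynamical principles for chemical reactions with mass-action kinetics, SIAM J. Appl. Math. 77 (2017), 1562.
\end{thebibliography}

\end{document}
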